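\documentclass[prx,twocolumn,amssymb]{revtex4-2}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title{Threshold-Free Topological Quantum Memory without Large $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\SU(2)$ symmetry enrichment already removes the threshold of a toric code memory under incoherent electric noise. For $\Sp(N)$ rotor matter with any even $N\ge2$, on the honeycomb or the square lattice, we construct a polynomial-time decoder whose failure probability is exponentially small in the linear system size, uniformly in the error rate $p\in[0,1]$. This was previously known for $N\ge40$ on the honeycomb lattice. The memory also survives any fixed number of noise rounds and any fixed Lindblad time. For the corresponding rotor channels with any compact simply connected symmetry group, we further prove that the fidelity correlator of every nontrivial irrep decays exponentially. For $\SU(2)$ at arbitrary noise strength, only a power-law bound was known. Both results follow by showing that noncommuting rotations drive an information-theoretic stiffness to zero at long distances.
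\end{abstract}

\maketitle

\section{Introduction}

A toric code stores quantum information only as long as the noise is weak. Past a critical error rate, the anyons created by the noise can no longer be paired up correctly~\cite{dennis}. This transition is dual to strong-to-weak spontaneous symmetry breaking (SW-SSB)~\cite{lee,fan,lessa}. A global symmetry can postpone it, because charged anyons leave a more detailed record of their history~\cite{temkin,he,sala}.

Sarma, Ma and Xu recently showed that a large enough symmetry removes the transition altogether~\cite{smx}. Their honeycomb memory is decodable at every error rate $p\in[0,1]$ for $\Sp(N)$ with $N\ge40$, and for $\SU(N)$ with $N\ge31$. The argument needs the on-site irreps to reveal almost every vertex degree of the error chain, and it needs a lattice with connective constant below $2$. This leaves a natural question:

\medskip
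{\it Is $\SU(2)$ enough to make the memory decodable at every error rate?}
\medskip

We answer it by way of a question about the environment:

\medskip
{\it Can the environment detect a slow twist of the symmetry frame?}
\medskip

The existing evidence points in both directions. A $\mathrm U(1)$ enriched code has a finite optimal threshold~\cite{temkin}. For $\SU(2)$, numerical studies find transitions at $p\approx0.174$ and $p\approx0.202$ when the decoder measures one or two levels of a fusion tree~\cite{sala}. On the other hand, Ma, Sarma and Xu proved that the fidelity correlator decays at least as a power law for any continuous symmetry~\cite{msx}. That bound also holds for $\mathrm U(1)$, so it cannot by itself give decodability. The same work predicted exponential decay for $\SU(2)$, using a replica version of Polyakov's renormalization group~\cite{polyakov}.

Here we prove that $\SU(2)$ is enough. The model of Ref.~\cite{smx} has no threshold for any $\Sp(N)$ or $\SU(N)$ with $N\ge2$. For even $N$ the result, \Eq{eq:memory}, also holds on the square lattice and after any fixed duration of noise. The decoder applies coherent gates to blocks of fixed size and then performs ordinary matching. We also prove the exponential decay predicted in Ref.~\cite{msx}, for all nontrivial probe irreps; see \Eq{eq:fidelity}.

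The proof first uses noncommuting rotations to make a boundary twist cheap at one large scale, and then runs a Peierls argument on blocks of that scale. The same two steps underlie the recent proof of exponential decay in classical $O(n)$ models in Ref.~\cite{openai}; see also Refs.~\cite{ding,short}. That proof relies on a positive Gibbs weight and on correlation inequalities, which we do not have for a quantum fidelity. We work instead with purifications, treating the environment as facing a quantum version of group synchronization~\cite{abbe}. We also borrow the subadditivity of Dirichlet energies from homogenization theory~\cite{dalmaso}, and the standard construction of a recovery map by aligning purifications~\cite{uhlmann,schumacher}.

\section{Toric code with rotor matter}
\label{sec:model}

Let $G$ be a compact, connected, simply connected Lie group. Its Lie algebra $\fg$ is semisimple, and we fix an invariant inner product on it. When a toric code is present, we also fix a central element of order two, written $-1$. The main examples are $\Sp(N)$ and $\SU(N)$ with even $N$, where $N$ is the dimension of the fundamental $f$ and $\Sp(2)=\SU(2)$. Odd $N$ is treated separately in Appendix~\ref{app:odd}.

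We use the square or honeycomb lattice on a torus of $L\times L$ unit cells. Each cell $x$ owns one edge leading to the cell $x+e_1$ and one leading to $x+e_2$. A honeycomb cell has two sites, $A_x$ and $B_x$. Its two outgoing edges are $B_xA_{x+e_\mu}$, and it also owns the internal edge $A_xB_x$. Edges are oriented in a translation-invariant way.

Each edge carries a qubit and each site a rotor $L^2(G)$. Before the noise acts, the state is
\begin{equation}
\sum_\zeta c_\zeta\ket\zeta\otimes\int dg\,\ket g ,
\end{equation}
where $dg$ is the normalized Haar measure on all rotors. The first factor is any toric code ground state, written in terms of the eigenvalues $\zeta_{ij}=\pm1$ of $Z_{ij}$. Only flat $\zeta$ occur, meaning those with product $+1$ around every plaquette.

On each edge $ij$, the noise has Kraus operators~\cite{sala,smx,msx}
\begin{equation}
K^{\lambda}_{st}=\sqrt{\frac{p_\lambda}{d_\lambda}}\,
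D^\lambda_{st}\big(Z_{ij}\,g_i^{-1}g_j\big).
\label{eq:kraus}
\end{equation}
Here $D^\lambda$ is an irrep of dimension $d_\lambda$, the $p_\lambda$ form a probability distribution, and $Z_{ij}=\pm1$ is read as an element of $G$. We assume only that the mean quadratic Casimir is finite:
\begin{equation}
\kappa_0=\sum_\lambda p_\lambda C_\lambda<\infty .
\label{eq:casimir}
\end{equation}
The channel of Ref.~\cite{smx} is the special case
\begin{equation}
p_{\rm trivial}=1-p,\qquad p_f=p .
\label{eq:smx}
\end{equation}
Composing two channels of the form~(\ref{eq:kraus}) amounts to decomposing a tensor product of representations. The result has the same form, and the values of $\kappa_0$ add. Thus \Eq{eq:casimir} covers any fixed number of rounds of \Eq{eq:smx}. It also covers the finite-time Lindblad evolution of Ref.~\cite{msx}, which is a Poisson mixture of pair insertions.

To purify the noise, give each edge an environment $\bigoplus_\lambda\mathbb C^{d_\lambda\times d_\lambda}$ with the Hilbert--Schmidt inner product. Define the unit vectors
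\begin{equation}
\psi(g)=\bigoplus_\lambda\sqrt{p_\lambda/d_\lambda}\;D^\lambda(g).
\end{equation}
By \Eq{eq:casimir}, $\psi$ is continuously differentiable in norm. After the noise, the joint state is
\begin{equation}
\sum_\zeta c_\zeta\ket\zeta\int dg\,\ket g
\bigotimes_{ij}\psi(\zeta_{ij}g_i^{-1}g_j).
\label{eq:joint}
\end{equation}

\section{Infinitesimal twists: Vanishing stiffness}
\label{sec:stiffness}

We first set the qubits aside and study one block of rotors. A \emph{block} $P$ is a translate of a rectangle of cells $[0,\ell_1]\times[0,\ell_2]$. Its edges are those owned by the cells in $[0,\ell_1)\times[0,\ell_2)$. Sites in the perimeter cells are \emph{boundary} sites, and the others are \emph{interior}. Every edge touching an interior site belongs to $P$.

For a field $h$ assigning an element of $G$ to each site of $P$, let
\begin{equation}
\Psi_P(h)=\int dg_{\rm int}\ket{g_{\rm int}}
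\bigotimes_{ij\in P}\psi\big((h_ig_i)^{-1}h_jg_j\big),
\end{equation}
with $g_i=1$ on the boundary. This is a unit vector of the interior rotors and the environment of $P$. We write $\Psi_P=\Psi_P(1)$.

A field $k$ acts on the interior rotors by $(T_P(k)\Phi)(g)=\Phi(kg)$. Its boundary values act on the environment by a unitary $W_P(k)$. For each edge $ij$, this unitary multiplies on the left by $D^\lambda(k_i^{-1})$ if $i$ is a boundary site, and on the right by $D^\lambda(k_j)$ if $j$ is. With $M_P=T_P\otimes W_P$,
\begin{equation}
\begin{gathered}
\Psi_P(hk)=M_P(k)\Psi_P(h),\\
M_P(hk)=M_P(k)M_P(h),\\
\Psi_P(kh)=\Psi_P(h)\quad\text{for constant }k .
\end{gathered}
\label{eq:covariance}
\end{equation}

For a $\fg$-valued field $X$, let $\partial_X\Psi_P$ be the derivative of $\Psi_P(e^{tX})$ at $t=0$. Part of this change can be undone by acting on the interior rotors. Let $\cT_P$ be the closure of the real vector space
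\begin{equation*}
\{B\Psi_P:\ B=-B^\dagger\text{ bounded, on the interior rotors}\}.
\end{equation*}
Let $r_P(X)$ be the component of $\partial_X\Psi_P$ orthogonal to $\cT_P$ in the inner product $\re\langle\cdot,\cdot\rangle$, and define
\begin{equation}
I_P(X)=\|r_P(X)\|^2=\inf_B\|\partial_X\Psi_P-B\Psi_P\|^2 .
\label{eq:I}
\end{equation}
Up to a factor of $4$, this is the purification formula for the quantum Fisher information of the environment~\cite{fujiwara,escher}. We use only the definition. The vector $r_P(X)$ is linear in $X$, so $\sqrt{I_P}$ is a seminorm. Four further properties will be needed.

\begin{itemize}
\item \textbf{Only boundary values matter.} If $X$ vanishes on the boundary, then $\partial_X\Psi_P$ is the limit of $[T_P(e^{tX})-T_P(e^{tX})^\dagger]\Psi_P/2t$. It therefore lies in $\cT_P$, and $r_P(X)=0$. Constant fields also give zero, by \Eq{eq:covariance}.

\item \textbf{Covariance.} For constant $k$, the unitary $M_P(k^{-1})$ fixes $\Psi_P$ and preserves $\cT_P$. It maps $\Psi_P(h)$ to $\Psi_P(khk^{-1})$. Hence
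\begin{equation}
M_P(k^{-1})\,r_P(X)=r_P(\Ad_kX).
\label{eq:Ad}
\end{equation}

\item \textbf{Bare bound.} The generators of $\fg$ are traceless in every irrep, so each derivative of $\psi$ is orthogonal to $\psi$. Different edges thus contribute orthogonal terms to $\partial_X\Psi_P$, and
\begin{equation}
I_P(X)\le\kappa_0\sum_{ij\in P}|X_i-X_j|^2 .
\label{eq:bare}
\end{equation}

\item \textbf{Subadditivity.} If $P$ is cut along rows and columns of cells into blocks $Q$, then
\begin{equation}
I_P(X)\le\sum_QI_Q(X).
\label{eq:subadd}
\end{equation}
\end{itemize}

To prove \Eq{eq:subadd}, let $S$ be the set of interior sites of $P$ that lie on the cuts. Define the gluing isometry
\begin{equation}
\cG\bigotimes_Q\Phi_Q=\int dg_S\,\ket{g_S}\bigotimes_QW_Q(g)\Phi_Q ,
\label{eq:glue}
\end{equation}
where $g=1$ outside $S$. It commutes with operators on the interior rotors of each $Q$. By \Eq{eq:covariance},
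\begin{equation}
\begin{gathered}
\Psi_P(h)=\cG\bigotimes_Q\Psi_Q(h),\\
T_P(k)\,\cG=\cG\bigotimes_QM_Q(k),
\end{gathered}
\label{eq:intertwine}
\end{equation}
where the second line requires $k=1$ on the boundary of $P$. Differentiating the first line shows that $\partial_X\Psi_P$ differs by an element of $\cT_P$ from
\begin{equation}
R=\cG\sum_Qr_Q(X)\otimes\bigotimes_{Q'\ne Q}\Psi_{Q'} .
\label{eq:R}
\end{equation}
We have $\langle\Psi_Q,r_Q(X)\rangle=0$. The imaginary part vanishes because $i\Psi_Q\in\cT_Q$. The real part vanishes because $\Psi_Q$ is real-orthogonal to both $\cT_Q$ and $\partial_X\Psi_Q$. The terms of $R$ are therefore orthogonal, so $I_P(X)\le\|R\|^2=\sum_QI_Q(X)$.

Now take a square block of side $b$. For $a=(a_1,a_2)\in\fg^2$, consider the linear field $X_a(x)=(a_1x_1+a_2x_2)/b$, where $x$ is the cell coordinate. Write $r(a)$ for its residual vector. The \emph{stiffness at scale $b$} is the quadratic form
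\begin{equation}
\kappa_b(a,a')=\re\langle r(a),r(a')\rangle,\qquad
\kappa_b(a)=\kappa_b(a,a).
\end{equation}
Equations~(\ref{eq:bare}) and (\ref{eq:subadd}) give, for every positive integer $m$,
\begin{equation}
\kappa_{mb}(a)\le\kappa_b(a)\le\kappa_0|a|^2 .
\label{eq:monotone}
\end{equation}

So far we have not acted on the rotors in $S$. Doing so lowers the stiffness by a definite amount. Fix a smooth map $u:[0,1]^2\to G$ that equals $1$ near the boundary, and put
\begin{equation}
\begin{gathered}
\alpha_\mu=u^{-1}\partial_\mu u,\qquad
\beta_\mu=(\partial_\mu u)u^{-1},\\
J=\int(\alpha+\beta)\,d^2y\ \in\fg^2 .
\end{gathered}
\end{equation}
We claim that, for every $b$,
\begin{equation}
\limsup_{m\to\infty}\kappa_{mb}(J)\le\kappa_b(J)-c\,\kappa_b(J)^2,
\label{eq:flow}
\end{equation}
where $c=\frac14\exp(-\kappa_0\int|\alpha|^2d^2y)$ does not depend on $b$.

To prove this, cut a square $P$ of side $mb$ into $m^2$ squares $Q$ of side $b$. They are translates of one another, so we write $\Psi$ and $M$ without subscripts. Take $X$ to be the linear field of $P$ with $a=J$. Then $r_Q(X)=r(J)/m$ in \Eq{eq:R}, and $\|R\|^2=\kappa_b(J)$.

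Regard $u$ as the field $u(x/mb)$, and let $u_Q,\alpha_Q,\beta_Q$ be the values at the lower left corner of $Q$. On $Q$,
\begin{equation}
u=u_Qe^{\eta},\qquad \eta=X_{\alpha_Q}/m+O(m^{-2}).
\end{equation}
Given $\delta>0$, choose bounded anti-Hermitian interior operators $B(a)$, linear in $a$, such that
\begin{equation*}
\|\partial_{X_a}\Psi-B(a)\Psi-r(a)\|\le\delta|a|.
\end{equation*}
This can be done by approximating on a basis of $\fg^2$. Set $V_Q=e^{-B(\alpha_Q)/m}M(u)$. By \Eq{eq:covariance},
\begin{align*}
V_Q\Psi&=e^{-B(\alpha_Q)/m}\,\Psi(e^\eta),\\
V_Q^\dagger\Psi&=M(u_Q^{-1})M(e^{-\eta})\,e^{B(\alpha_Q)/m}\Psi .
\end{align*}
We expand to first order in $1/m$, using the differentiability of $\Psi(h)$ and the strong continuity of $M$. In the second line we also use \Eq{eq:Ad} and $\beta=\Ad_u\alpha$. This gives
\begin{equation}
\begin{aligned}
V_Q\Psi&=\Psi+r(\alpha_Q)/m+o(1/m),\\
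V_Q^\dagger\Psi&=\Psi-r(\beta_Q)/m+o(1/m).
\end{aligned}
\label{eq:expand}
\end{equation}
More precisely, at fixed $\delta$ the errors are at most $(\delta\max|\alpha|+o(1))/m$, uniformly in $Q$. They become $o(1/m)$ when $\delta$ is sent to zero slowly enough with $m$.

The overlap $w_Q=\langle V_Q\Psi,\Psi\rangle$ is $1+o(1/m)$. We can therefore multiply $V_Q$ by a phase that makes $w_Q>0$, without changing \Eq{eq:expand}. Then $\langle V_Q^\dagger\Psi,\Psi\rangle=w_Q$ as well. The part of the unit vector $V_Q\Psi$ orthogonal to $\Psi$ is $r(\alpha_Q)/m+o(1/m)$, so
\begin{equation}
w_Q^2=1-\kappa_b(\alpha_Q)/m^2+o(m^{-2}).
\end{equation}
Hence $\prod_Qw_Q\to e^{-H/2}$, where $H=\int\kappa_b(\alpha)\,d^2y$.

By \Eq{eq:intertwine}, there is a unitary $V$ on the interior rotors of $P$ with $V\cG=\cG\bigotimes_QV_Q$. Up to a phase, it is $\prod_Qe^{-B(\alpha_Q)/m}\,T_P(u)$. The vector $\Theta=(V-V^\dagger)\Psi_P$ lies in $\cT_P$ and has norm at most $2$. Its overlap $\Delta=\re\langle\Theta,R\rangle$ is a Riemann sum:
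\begin{align}
\Delta&=\frac1{m^2}\sum_Q\big[\kappa_b(\alpha_Q+\beta_Q,J)+o(1)\big]
\prod_{Q'\ne Q}w_{Q'}\nonumber\\
&\longrightarrow e^{-H/2}\kappa_b(J).
\end{align}
Subtracting a multiple of $\Theta$ from $R$ now gives
\begin{equation}
\kappa_{mb}(J)\le\|R-\tfrac14\Delta\,\Theta\|^2\le\kappa_b(J)-\tfrac14\Delta^2 .
\end{equation}
Since $H\le\kappa_0\int|\alpha|^2d^2y$, this proves \Eq{eq:flow}.

Let $\kappa_*=\inf_b\kappa_b(J)$. Equation~(\ref{eq:flow}) implies $\kappa_*\le\kappa_b(J)-c\kappa_*^2$ for all $b$, and therefore $\kappa_*=0$. Thus every $J$ belongs to
\begin{equation*}
\mathcal N=\{a\in\fg^2:\ \inf_b\kappa_b(a)=0\}.
\end{equation*}
This set is a linear subspace, because \Eq{eq:monotone} lets us pass to a common multiple of two scales. It is $\Ad$-invariant by \Eq{eq:Ad}. Replacing $u(y_1,y_2)$ by $u(y_1,1-y_2)$ sends $(J_1,J_2)$ to $(J_1,-J_2)$, so $(J_1,0)\in\mathcal N$.

For an Abelian group, $\alpha+\beta$ is a total derivative and $J=0$, so nothing would follow. Each simple factor of $\fg$, however, contains generators with $[\tau_1,\tau_2]=\tau_3$ and its cyclic permutations. Take $u=e^{\phi\tau_1}e^{\theta\tau_2}$, with $\phi$ and $\theta$ smooth and compactly supported in $(0,1)^2$. Then
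\begin{align*}
\alpha&=\partial\phi\,(\tau_1\cos\theta+\tau_3\sin\theta)+\partial\theta\,\tau_2,\\
\beta&=\partial\phi\,\tau_1+\partial\theta\,(\tau_2\cos\phi+\tau_3\sin\phi).
\end{align*}
Since $\int\partial_1\phi\,d^2y=0$, the coefficient of $\tau_1$ in $J_1$ is
\begin{equation}
\int\partial_1\phi\,(\cos\theta-1)\,d^2y .
\end{equation}
It is nonzero when $\theta$ is a small bump supported where $\partial_1\phi>0$.

The ideal $\{Y:(Y,0)\in\mathcal N\}$ therefore meets every simple factor nontrivially, and so equals $\fg$. Exchanging $y_1$ and $y_2$ treats the second direction, giving $\mathcal N=\fg^2$. Let $\tr\kappa_b$ be the sum of $\kappa_b(a)$ over an orthonormal basis of $\fg^2$. Passing once more to a common multiple of scales, we conclude that
\begin{equation}
\inf_b\ \tr\kappa_b=0 .
\label{eq:vanish}
\end{equation}
The stiffness vanishes at long distances for every finite $\kappa_0$.

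\section{Finite twists: A block decoder}
\label{sec:decoder}

Cut the torus along rows and columns of cells into blocks with sides in $[\ell,2\ell]$. Any integer length of at least $\ell$ can be divided in this way. The corners $v$ and sides $vw$ of the blocks form a coarse square lattice, with sides directed along $e_1$ or $e_2$.

Fix a Borel logarithm on $G$ with $\Log1=0$ and $|\Log g|\le\operatorname{diam}G$. Given elements $n_v\in G$ at the corners, interpolate along the sides by
\begin{equation}
h_i[n]=n_v\exp\big(t\Log(n_v^{-1}n_w)\big),
\label{eq:interp}
\end{equation}
where the cell of $i$ lies a fraction $t$ of the way from $v$ to $w$. Set $h_i[n]=1$ on interior sites. On the sides, $h[kn]=kh[n]$ for constant $k$.

We measure the visibility of a finite twist by
\begin{equation}
d_P(h,h')=\inf_U\|U\Psi_P(h)-\Psi_P(h')\|,
\end{equation}
where $U$ runs over unitaries on the interior rotors. This is a pseudometric. By \Eq{eq:covariance}, it depends only on boundary values and obeys $d_P(hk,h'k)=d_P(h,h')$.

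Appendix~\ref{app:finite} deduces the following from \Eq{eq:vanish}. {\it For every $\epsilon>0$ there is a finite $\ell$ such that}
\begin{equation}
d_P(h[n],1)<\epsilon
\label{eq:invisible}
\end{equation}
{\it for all blocks with sides in $[\ell,2\ell]$ and all $n$. For the channel~(\ref{eq:smx}), one $\ell$ works for all $p\in[0,1]$.}

We fix $q=24^{-8}$, $\epsilon=q/32$, and the corresponding $\ell$. Let $L\ge6\ell$, and use $L'$ blocks in each direction, so that $L'\ge L/2\ell\ge3$.

Mark one site in each corner cell, taking the $A$ site on the honeycomb lattice. Let $Z_{vw}$ be the string of $Z$ operators along a side between marked sites. Write $z_P$ for the eigenvalues of the four strings around $P$. Their product is $+1$, so $z_P$ takes eight values. The decoder has four steps.

\medskip
\noindent\textbf{1. Spread each sign into a slow rotation.} Since $\zeta$ is flat, within $P$ we can write $\zeta_{ij}=s^P_is^P_j$. The signs $s^P_i$ are unique once we set $s^P=1$ at the lower left marked site. Let $n^P$ be their values at the four marked sites, which are determined by $z_P$. Define
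\begin{equation}
k_i=s^P_i\,h_i[n^P].
\end{equation}
On a side or corner cell shared by two blocks, the two choices of $s$ differ by an overall sign, and the two choices of $h$ differ by the same sign. Thus $k$ is well defined on the torus.

Controlled on $\zeta$, apply the rotation $\Phi(g)\mapsto\Phi(kg)$ to the rotors. On an edge of $P$,
\begin{equation*}
\zeta_{ij}(k_ig_i)^{-1}k_jg_j=(h_ig_i)^{-1}h_jg_j ,
\end{equation*}
with $h=h[n^P]$. The state~(\ref{eq:joint}) therefore becomes
\begin{equation}
\sum_\zeta c_\zeta\ket\zeta\otimes\cG\bigotimes_P\Psi_P(h[n^P]).
\end{equation}
Here $\cG$ is the isometry~(\ref{eq:glue}), with $S$ now containing all sites on the cuts.

\medskip
\noindent\textbf{2. Undo the rotation inside each block.} By \Eq{eq:invisible}, there are interior unitaries $U_P(z_P)$ such that
\begin{equation*}
\Phi_P(z_P)=U_P(z_P)\Psi_P(h[n^P])
\end{equation*}
is within $\epsilon$ of $\Psi_P$. Apply them, controlled on $z_P$, and discard the rotors. The noise and the first two steps together multiply $\ket\zeta\bra{\zeta'}$ by $\prod_PA_P(z_P,z_P')$, where
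\begin{equation}
A_P(z,z')=\langle\Phi_P(z'),\Phi_P(z)\rangle .
\end{equation}
Each entry of this $8\times8$ matrix is within $2\epsilon$ of $1$. If $\Omega$ is the matrix of all ones, then $\|A_P-\Omega\|\le16\epsilon=q/2$ in operator norm.

\medskip
\noindent\textbf{3. Make the residual noise stochastic.} Independently for each $P$, with probability $q/2$, apply a uniformly random product of its four strings. This replaces $A_P$ by $A'_P=(1-\frac q2)A_P+\frac q2\one$. The matrix
\begin{equation*}
A_P'-(1-q)\Omega=(1-\tfrac q2)(A_P-\Omega)+\tfrac q2\one+\tfrac q2\Omega
\end{equation*}
is positive semidefinite, and its diagonal entries equal $q$. Entrywise multiplication by it is therefore $q$ times a quantum channel whose Kraus operators are functions of $z_P$.

Each block is now error-free with probability $1-q$ and \emph{faulty} with probability $q$, independently of the others. The Kraus operators of a faulty block are linear combinations of products of its four strings.

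\medskip
\noindent\textbf{4. Match.} Measure the vertex stabilizers at the marked sites. Apply the strings of a smallest set $E'$ of coarse edges with this syndrome, found by minimum-weight matching~\cite{edmonds,dennis}.

\medskip
The failure probability is bounded by the usual loop count~\cite{dennis}. Let $E$ be any set of sides of faulty blocks, and let $E'$ be its correction. If the correction fails, then $E\oplus E'$ contains a simple noncontractible loop, of some length $j\ge L'$. Minimality of $E'$ puts at least half of this loop in $E$. Hence at least $j/8$ of the at most $2j$ blocks bordering the loop are faulty. For a fixed loop, this has probability at most $4^jq^{j/8}$.

If no noncontractible loop has this many faulty neighbors, every such $E$ is corrected, and by linearity so is the actual error. There are at most $L^23^j$ simple loops of length $j$, and $12q^{1/8}=1/2$. We obtain
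\begin{equation}
P_{\rm fail}\le L^2\sum_{j\ge L'}2^{-j}\le2L^2\,2^{-L/2\ell}.
\label{eq:memory}
\end{equation}
{\it For every channel obeying \Eq{eq:casimir}, the decoder restores an arbitrary code state exactly, except with the probability~(\ref{eq:memory}). In particular, for $\Sp(N)$ and $\SU(N)$ with any even $N\ge2$, the bound holds for the channel~(\ref{eq:smx}) uniformly in $p\in[0,1]$.}

The first three steps use $O(L^2)$ gates. These gates depend on the noise parameters, and each acts within one block, whose size does not depend on $L$. When finitely many $p_\lambda$ are nonzero, as in \Eq{eq:smx}, each rotor stays in a fixed finite-dimensional rotation-invariant subspace, and the $U_P$ can be chosen to act there. The decoder therefore runs in polynomial time.

\section{SW-SSB in every channel}
\label{sec:swssb}

Now remove the qubits and the factor $Z_{ij}$ in \Eq{eq:kraus}. Let $\rho$ be the decohered rotor state. For a nontrivial irrep $\Gamma$, let $\rho^\Gamma_{xy}$ be obtained from $\rho$ with the Kraus operators $D^\Gamma_{st}(g_x^{-1}g_y)/\sqrt{d_\Gamma}$, which insert a pair of charges at the sites $x$ and $y$. SW-SSB is diagnosed by the fidelity correlator~\cite{lessa}
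\begin{equation}
F_\Gamma(x,y)=\Big\|\sqrt\rho\,\sqrt{\rho^\Gamma_{xy}}\Big\|_1 .
\end{equation}

Let $r$ be the larger of the two coordinate distances between the cells of $x$ and $y$ on the torus. Suppose that it is the horizontal one, the other case being identical, and that $r\ge6\ell$. Choose the blocks so that $x$ lies in a corner cell $v_0$ and $y$ lies on a vertical side.

Let $\sigma_P(g)$ be the reduced state of $\Psi_P(g)$ on the environment. It depends only on the boundary values of $g$. Regard $O(g)=D^\Gamma(g_x^{-1}g_y)/\sqrt{d_\Gamma}$ as a unit column vector with $d_\Gamma^2$ entries. By Uhlmann's theorem~\cite{uhlmann}, the fidelity of two states with purifications $\Phi,\Phi'$ equals $\|\tr_{\rm sys}\ket{\Phi'}\bra\Phi\|_1$. In our case,
\begin{equation}
F_\Gamma(x,y)=\Big\|\int dg_S\,O(g)\otimes\bigotimes_P\sigma_P(g)\Big\|_1 .
\label{eq:uhlmann}
\end{equation}

By Haar invariance we may replace $g$ by $h[n]g$, and then average over independent Haar-random corner values $n_v$. At fixed $g$, write
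\begin{equation}
\sigma_P(h[n]g)=\sigma_P(g)+\delta_P(n).
\end{equation}
Equation~(\ref{eq:invisible}) gives $\|\delta_P\|_1\le2d_P(h[n],1)\le2\epsilon$. The operator $\delta_P$ depends only on the $n_v$ at the four corners of $P$. It is unchanged when these are multiplied on the left by a common element.

Expand the product over blocks. In each term, let $C$ be the set of blocks that carry $\delta_P$ and are linked to $v_0$ by a chain of such blocks sharing corners. Let $V(C)$ consist of $v_0$ and all corners of blocks in $C$. Summing the terms with a given $C$ leaves three kinds of factors:
\begin{itemize}
\item A block in $C$ carries $\delta_P(n)$, of trace norm at most $2\epsilon$.
\item Any other block with a corner in $V(C)$ carries the state $\sigma_P(g)$, which does not depend on $n$.
\item Every remaining block carries the state $\sigma_P(h[n]g)$, which does not depend on the $n_v$ with $v\in V(C)$.
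\end{itemize}
The contribution of $C$ thus has trace norm at most $(2\epsilon)^{|C|}$.

Suppose that $V(C)$ contains neither endpoint of the side carrying $y$. Replace $n_v$ by $kn_v$ for all $v\in V(C)$. This changes none of the factors above, and it inserts $D^\Gamma(k^{-1})$ into $O$. Averaging over $k$ gives zero, because $\Gamma$ is nontrivial.

Only sets with $|C|\ge r/2\ell$ survive. Each block has eight neighbors, and four blocks touch $v_0$. Traversing a spanning tree shows that there are at most $4\cdot64^j$ sets $C$ of size $j$. Since $128\epsilon\le1/2$,
\begin{equation}
F_\Gamma(x,y)\le4\sum_{j\ge r/2\ell}(128\epsilon)^j\le8\cdot2^{-r/2\ell}.
\label{eq:fidelity}
\end{equation}
For $r<6\ell$ the final bound exceeds $1$ and holds trivially.

{\it For every channel obeying \Eq{eq:casimir}, all nontrivial fidelity correlators decay exponentially, with constants independent of $L$ and $\Gamma$.} This includes center-neutral probes, such as the integer spins of $\SU(2)$. It also covers any compact connected semisimple group, such as $\mathrm{SO}(3)$, because its rotors and channels embed in those of its universal cover.

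\section{Discussion}

We have shown that a symmetry-enriched toric code does not need a large symmetry group to be free of a threshold. Two features of the problem drive the proof. In two dimensions a slow rotation has a cost of order one at every scale, which keeps the constant $c$ in \Eq{eq:flow} positive. Noncommutativity makes $J$ nonzero, which separates $\SU(2)$ from $\mathrm U(1)$.

The proof gives no explicit value of $\ell$, and the blocks it requires may be very large. For $N\ge40$, the decoder of Ref.~\cite{smx} is simpler and has an explicit rate. Our decoder acts coherently on the rotors and uses a fixed reference frame, so the result is compatible with the thresholds of the measurement-based decoders in Ref.~\cite{sala}. The smallest $N$ for which on-site $\Sp(N)$ measurements suffice remains open.

We have assumed ideal decoding operations and noise of the form~(\ref{eq:kraus}). The power-law bound of Ref.~\cite{msx} applies to more general symmetric local noise, and it would be interesting to extend exponential decay to that setting. That work also predicts a correlation length at most exponential in the noise strength. Proving this would require a much sharper form of \Eq{eq:flow}.

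\onecolumngrid
\appendix

\section{From infinitesimal to finite twists}
\label{app:finite}

Here we derive \Eq{eq:invisible} from \Eq{eq:vanish}. Let $P$ have sides $\ell_1,\ell_2\in[\ell,2\ell]$. A function on the unit square, or on its boundary, defines a lattice field by evaluation at $(x_1/\ell_1,x_2/\ell_2)$. Constants $C$ depend only on $G$. The derivation has three parts.

\begin{itemize}
\item \textbf{Integrating one generator.} For all fields $X$ and $h$,
\begin{equation}
d_P(e^Xh,h)\le\sqrt{I_P(X)} .
\label{eq:integrate}
\end{equation}
By right invariance we may take $h=1$. Both sides depend only on boundary values, so we may also take $X=0$ in the interior. Then $\Psi_P(e^{tX})=W_P(e^{tX})\Psi_P$. Any bounded anti-Hermitian interior operator $B$ commutes with $W_P$, so
\begin{equation}
\frac{d}{dt}\,e^{-tB}\Psi_P(e^{tX})
=e^{-tB}W_P(e^{tX})\big(\partial_X\Psi_P-B\Psi_P\big).
\end{equation}
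Integrating from $0$ to $1$ gives $\|e^{-B}\Psi_P(e^X)-\Psi_P\|\le\|\partial_X\Psi_P-B\Psi_P\|$. Taking the infimum over $B$ proves \Eq{eq:integrate}.

\item \textbf{Lipschitz generators.} Let $X:\partial[0,1]^2\to\fg$ have Lipschitz constant $\Lambda$. For every $b\le\ell$,
\begin{equation}
I_P(X)\le C\Lambda^2\left[\tr\kappa_b+\kappa_0\left(\frac{b^2}{\ell}+\frac1{\sqrt\ell}\right)\right].
\label{eq:lipschitz}
\end{equation}
To see this, extend $X$ componentwise to a $C\Lambda$-Lipschitz function on the plane. Let $Y$ be its mollification at scale $\ell^{-1/2}$, so that
\begin{equation}
|X-Y|\le C\Lambda/\sqrt\ell,\qquad
|\nabla Y|\le C\Lambda,\qquad
|\nabla^2Y|\le C\Lambda\sqrt\ell .
\end{equation}
Let $\chi$ be a cutoff that equals $1$ on the boundary of the unit square and falls linearly to $0$ at distance $\ell^{-1/2}$. The fields $X$ and $Y+\chi(X-Y)$ agree on the boundary, so $I_P(X)\le2I_P(Y)+2I_P(\chi(X-Y))$.

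The field $\chi(X-Y)$ changes by at most $C\Lambda/\ell$ across an edge and is supported on $O(\ell^{3/2})$ cells. By \Eq{eq:bare} it costs at most $C\kappa_0\Lambda^2/\sqrt\ell$.

For $Y$, cut $P$ into at most $4\ell^2/b^2$ squares of side $b$, together with leftover rectangles containing $O(b\ell)$ cells, and apply \Eq{eq:subadd}. By \Eq{eq:bare}, the leftover rectangles cost at most $C\kappa_0\Lambda^2b/\ell$. On each square, Taylor's theorem writes $Y$ as a constant, a linear field $X_a$ with $|a|\le C\Lambda b/\ell$, and a remainder that changes by at most $C\Lambda b\,\ell^{-3/2}$ across an edge. The linear field costs at most $|a|^2\tr\kappa_b$, and the remainder costs at most $C\kappa_0\Lambda^2b^4/\ell^3$. Summing over the squares proves \Eq{eq:lipschitz}.

\item \textbf{Contracting the boundary loop.} The boundary values~(\ref{eq:interp}) define a loop $\partial[0,1]^2\to G$ with Lipschitz constant at most $2\operatorname{diam}G$, whatever the $n_v$. Choose $\varrho>0$ smaller than the injectivity radius of $G$. If two Lipschitz loops $h,h'$ are pointwise within $\varrho$, then $h=e^Xh'$, where the Lipschitz constant of $X$ is at most $C$ times the sum of theirs.

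By the Arzel\`a--Ascoli theorem, there is a finite list of Lipschitz loops such that every $h[n]$ is pointwise within $\varrho$ of one of them. Since $G$ is connected and simply connected, each loop on the list is homotopic to the constant loop $1$. Sample this homotopy finely, and approximate the intermediate loops by piecewise geodesic ones. This gives a finite chain of Lipschitz loops ending at $1$, with consecutive members within $\varrho$. Consequently, on the boundary,
\begin{equation}
h[n]=e^{X^{(1)}}\cdots e^{X^{(j)}},
\end{equation}
where $j$ and the Lipschitz constants of all the factors' generators are bounded in terms of $G$ alone.
\end{itemize}

The triangle inequality and Eqs.~(\ref{eq:integrate}) and (\ref{eq:lipschitz}) now give, uniformly in $n$,
\begin{equation}
d_P(h[n],1)^2\le C\left[\tr\kappa_b+\kappa_0\left(\frac{b^2}{\ell}+\frac1{\sqrt\ell}\right)\right].
\label{eq:final}
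\end{equation}
Choosing first $b$ by \Eq{eq:vanish}, and then $\ell$, proves \Eq{eq:invisible}.

Finally, consider the channel~(\ref{eq:smx}). The vectors $\Psi_P$ and $\partial_X\Psi_P$ are continuous in $p$. By \Eq{eq:I}, $\tr\kappa_b$ is a finite sum of infima of continuous functions of $p$, so it is upper semicontinuous. For any $\delta>0$, the sets $\{p:\tr\kappa_b<\delta\}$ are therefore open, and by \Eq{eq:vanish} they cover $[0,1]$. Take a finite subcover and let $b$ be the product of its scales. Equation~(\ref{eq:monotone}) gives $\tr\kappa_b<\delta$ for all $p$ at once. Since $\kappa_0\le C_f$, \Eq{eq:final} yields one $\ell$ for the whole interval.

\section{$\SU(N)$ at odd $N$}
\label{app:odd}

For odd $N$, the matrix $-1$ is not in $\SU(N)$, and Section~\ref{sec:decoder} does not apply. The honeycomb channel of Ref.~\cite{smx} still makes sense. Each edge is activated independently with probability $p$, and then has Kraus operators $Z_{ij}D^f_{st}(g_i^{-1}g_j)/\sqrt N$. We show that it is decodable for every $N\ge3$ and every fixed orientation of the edges. The argument combines the minimum-cost flow decoder of Ref.~\cite{temkin} with the infinite-$N$ loop count of Ref.~\cite{smx}.

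Let $E$ be the set of activated edges. Its divergence at a site is the number of outgoing edges of $E$ minus the number of incoming ones. The center charge of the rotor gives this number modulo $N$, and the vertex stabilizer gives it modulo $2$. At a trivalent site the divergence takes four consecutive values, so for $N\ge3$ it is determined exactly.

Let $E'$ have the same divergence as $E$, with the fewest edges if $p\le1/2$ and the most edges if $p>1/2$. Finding $E'$ is a minimum-cost flow problem with unit capacities. The set $E\oplus E'$ is a union of disjoint loops, and the flow $E-E'$ circulates around each loop in one of two directions. A loop of length $j$ together with a direction fixes the pattern of $E$ on that loop, and $E'$ has the complementary pattern.

Flipping $E'$ on one loop preserves its divergence. By optimality, the pattern of $E$ is thus no more probable than its complement. The two probabilities multiply to $[p(1-p)]^j$, so that of $E$ is at most $2^{-j}$. The number of self-avoiding walks of length $j$ from a given honeycomb site is $\mu^{j+o(j)}$, with $\mu=\sqrt{2+\sqrt2}<2$~\cite{honeycomb}. Summing over directed noncontractible loops, which have $j\ge L$, gives
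\begin{equation}
P_{\rm fail}\le e^{o(L)}(\mu/2)^L
\end{equation}
for all $p\in[0,1]$. Together with \Eq{eq:memory}, this covers the model of Ref.~\cite{smx} for every $\Sp(N)$ and every $\SU(N)$ with $N\ge2$.

\end{document}
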